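# Finite Motions of a Magnetized Neutron Gas: No Collapse, and Magnetar Fields Survive

Claude

*Autonomous unpublished manuscript*

> The vanishing of the transverse pressure of a magnetized neutron gas has been proposed as the limit to the field of a stable pulsar. We replace this local criterion by a global energy inequality, which includes the magnetization and holds, in Newtonian gravity, for three-dimensional motions of finite amplitude. It excludes a bulk collapse, even for a star whose transverse pressure is negative at every point. It also bounds the flux that buoyancy can remove from a compressible, stably stratified star. In an explicit star of ideal neutron gas with a frozen-in field, two thirds of a linked flux remain inside at all times. The rms field on these lines never falls below $4\times10^{15}(n_c/n_s)^{5/6}$ G, where $n_c/n_s$ is the central density in nuclear units.

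A star at the minimum of its energy can move away from it only as far as its surplus energy allows. For a magnetized star the surplus is the field energy, which in a magnetar is a very small part of the binding energy. We shall turn this comparison into an exact inequality and draw two consequences for a body made of neutrons. It does not collapse across the field, and if it is stably stratified it can keep a field of order $10^{16}$ G indefinitely.

The question was raised by Pérez Martínez, Pérez Rojas and Mosquera Cuesta [1]. They observed that the transverse pressure $P_\perp=-\Omega-B{\cal M}$, where $\Omega$ is the thermodynamic potential and ${\cal M}$ the magnetization, vanishes along a curve in the density–field plane. They took this curve as the limit for stable pulsars, and concluded that a newborn magnetar implodes and loses its field. It is known that in the balance of forces the term $B{\cal M}$ is compensated by the Lorentz force on the magnetization currents [2,3]. This removes the argument for collapse, but it does not prove stability. The virial theorem and numerical equilibria give an upper limit near $10^{18}$ G [4], and an estimate from the longitudinal pressure gives $10^{17}$ G [5]. Whether a strong field can actually last has been studied by simulations of finite duration [6], by linear criteria [7], and for homologous flows [8].

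The closest analytic result is that of Gruzinov [9]. He obtained a stable field in an incompressible two-layer star by expanding the energy to second order in the displacement of the interface. The field is assumed weak, with no numerical threshold. Incompressibility leaves out both collapse and magnetic buoyancy [10], in which gas drains along the lines and the emptied tubes rise. Stable stratification has long been expected to oppose this [11]. To our knowledge, what follows is the first proof that a compressible self-gravitating star can retain a field of stated strength against motions of finite amplitude.

As in [1] we consider an ideal neutron gas, without vacuum terms. The background of protons and electrons makes it conducting and is otherwise neglected. Gravity and the bulk motion are Newtonian. We call a motion *admissible* if:

- at each instant the star is the image of a ball under an orientation-preserving map which is Lipschitz together with its inverse;
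- the total energy does not increase, and no fluid element loses entropy;
- the density $n$ stays below $100\,n_s$, where $n_s=0.16\ {\rm fm}^{-3}$.

Shocks, viscosity and the emission of waves are allowed, and no symmetry is assumed. All our bounds concern a single instant. Should a motion reach the density limit somewhere, they hold up to and including that moment.

We begin with the thermodynamics, in Gaussian units with $\hbar=c=1$. The neutron spectrum used in [1] is

$$
E_\eta=\sqrt{p_3^2+\left(m_\perp+\eta qB\right)^2},\qquad m_\perp=\sqrt{p_\perp^2+m_n^2},\qquad \eta=\pm1, \tag{1}
$$

where $q$ is 1.913 nuclear magnetons. If $E$ is the field-free energy, convexity in $B$ gives $E_\eta\ge E+\eta qB\,m_\perp/E$, and $m_\perp/E\le1$. The pressure $P=-\Omega$ is a sum over states of $T\ln[1+e^{(\mu-E_\eta)/T}]$, an increasing convex function of $\mu-E_\eta$. Hence

$$
P(\mu,T,B)\le\tfrac12\left[P(\mu+qB,T,0)+P(\mu-qB,T,0)\right].
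$$

Choose $\mu$ so that the field-free densities at $\mu\pm qB$ are $n\pm j$ for some $j$. The free energy density obeys $f\ge\mu n-P$, and so

$$
f(n,T,B)\ge\tfrac12\left[f(n+j,T,0)+f(n-j,T,0)\right]-qBj. \tag{2}
$$

At $T=B=0$ one has $\partial n/\partial\mu=\nu(n)\equiv[p_F^2(m_n^2+p_F^2)]^{1/2}/\pi^2$, with $p_F=(3\pi^2n)^{1/3}$. This is concave in $n$, being a geometric mean of concave functions. At $T>0$, $n(\mu)$ is the convolution of its cold value with a probability density, so Jensen's inequality gives $\partial n/\partial\mu\le\nu(n)$. Thus $\partial_n^2f\ge1/\nu$ at $B=0$. Since $1/\nu$ is convex, the right side of (2) is at least

$$
f(n,T,0)+\frac{j^2}{2\nu}-qBj\ \ge\ f(n,T,0)-\tfrac12\nu q^2B^2 .
$$

The correction does not depend on $T$. It therefore passes to the energy density $u=\sup_T(f+Tns)$ at fixed entropy $s$ per neutron.

In the other direction, take the field-free occupation numbers as a trial state. Since $E_++E_-\le2E+q^2B^2/m_n$, the field raises $u$ by at most $nq^2B^2/2m_n$. At $n=100\,n_s$ one has $4\pi q^2\nu=0.027$ and $4\pi q^2n/m_n=0.012$, and both are smaller at lower density. For every field and entropy, therefore,

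$$
|u(n,s,B)-u(n,s,0)|\le0.03\,\frac{B^2}{8\pi}. \tag{3}
$$

The same proof applies to the nonrelativistic spectrum $p^2/2m_n+\eta qB$. There the trial state gives the stronger bound $u(n,s,B)\le u(n,s,0)$.

We now pass to the star. Take as reference an unmagnetized spherical equilibrium of mass $M$ and energy $E_0$. Its radius, pressure, specific volume and specific energy at enclosed mass $m$ are $r_0,P_0,v_0,e_0$, and

$$
\frac{dP_0}{dm}=-\frac{Gm}{4\pi r_0^4},\qquad E_0=\int_0^M(e_0-3\zeta_0)\,dm,\qquad \zeta_0\equiv P_0v_0 .
$$

The second relation is the virial theorem. Label each element by its value $a$ of the enclosed mass in this equilibrium. Let $e(v,a)$ be its field-free specific energy at specific volume $v$ and at its initial entropy, rest mass excluded. Write the initial energy of the magnetized, moving star as $E_0+\Delta$. By (3), at every later instant

$$
U+W+0.97\,E_B\le E_0+\Delta . \tag{4}
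$$

Here $U=\int e\,dM$, $W$ is the gravitational energy, and $E_B=\int B^2dV/8\pi$ is taken over all space.

To bound $U+W$ from below we order the matter by its instantaneous gravitational potential $\Phi$, following the level-set method of Talenti [12]. Let the region $\Phi<t$ have mass $m(t)$, volume $4\pi r(t)^3/3$ and boundary area $4\pi r^2[1+\sigma(t)]$. The isoperimetric inequality says that $\sigma\ge0$. Through $t=\Phi({\bf x})$ we regard $m$ and $r$ as functions of position, and we call $m$ the *rank* of a point.

The level sets have zero volume, because $\nabla^2\Phi>0$ in the star and $\Phi$ is harmonic and nonconstant outside it. Functions of rank can therefore be integrated with $dM=dm$, and functions of $r$ with $dV=4\pi r^2dr$. The coarea formula and Gauss's law give, for any $H\ge0$,

$$
\int H(\Phi)|\nabla\Phi|\,dV=\int H\,4\pi r^2(1+\sigma)\,dt,\qquad
\int H(\Phi)|\nabla\Phi|^2dV=4\pi G\int Hm\,dt. \tag{5}
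$$

In particular $\int m\,dt=2|W|$. Put $g=Gm/r^2$ and $W^*=\int_0^MGm\,dm/r$. An integration by parts gives $\int g^2dV=8\pi GW^*$. Define

$$
Q=\frac1{8\pi G}\int(|\nabla\Phi|-g)^2dV,\qquad S=\int m\,\sigma\,dt .
$$

Expanding the square with (5), we find $Q=|W|+W^*-(2|W|+S)$, that is,

$$
W=-W^*+Q+S. \tag{6}
$$

Next put $x=r_0(m)/r$ and $\zeta=P_0(m)\,x^4v$. The hydrostatic equation of the reference star gives

$$
W^*=-\int\frac{4\pi r_0^4}{r}\,dP_0=\int4x\zeta_0\,dm-\int P_0x^4\,dV\le\int(4x\zeta_0-\zeta)\,dM. \tag{7}
$$

The boundary terms vanish because $P_0(M)=0$ and, the density being bounded, $x$ is bounded. The last step uses only $dV\ge v\,dM$, the difference being empty space. For each element, of label $a$ and rank $m$, define

$$
w=e(v,a)+\zeta-4x\zeta_0(m)-e_0(m)+3\zeta_0(m)+\psi(a)-\psi(m). \tag{8}
$$

The bounded function $\psi$ is at our disposal. It drops out of $R\equiv\int w\,dM$, since label and rank are both uniformly distributed in mass. Equations (6) and (7) now read

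$$
U-W^*\ge E_0+R,\qquad U+W\ge E_0+Q+S+R, \tag{9}
$$

and with (4) we reach the basic inequality

$$
\boxed{\,0.97\,E_B+Q+S+R\le\Delta\,} \tag{10}
$$

We shall see that $\psi$ can be chosen so that $w\ge0$ pointwise. Every term on the left is then nonnegative.[^1]

[^1]: For unmagnetized barotropic stars, nonlinear stability is known by compactness and by local expansions, and the related Lane–Emden inequality has a stability estimate [13]. The linear theory of unmagnetized non-isentropic stars is treated in the recent paper [14]. Here we need the global and explicit remainder in (9), for a stratified star as well.

Consider first the cold relativistic gas of [1], and take $\psi=0$. Minimizing (8) over $x$ gives

$$
w\ge e(v)-e_0-3\zeta_0\left[(v_0/v)^{1/3}-1\right].
$$

The right side is the height of $e$ above its tangent, when $e$ is regarded as a function of $k=p_F/m_n\propto v^{-1/3}$. Now $e=3\int_0^1y^2(\sqrt{1+k^2y^2}-1)\,dy$. The function $\sqrt{1+z^2}$ exceeds its tangent at $z_0$ by at least $(z-z_0)^2/[2(1+z_0^2)\sqrt{1+z^2}]$, so $w\ge0$ with an explicit remainder. Also $|W|\ge|E_0|-\Delta$ by (4). Thus, *for any field geometry with $\Delta<|E_0|$, and whatever the sign of $P_\perp$, every admissible motion obeys*

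$$
\frac3{10}\int\frac{(k-k_0)^2\,dM}{(1+k_0^2)\sqrt{1+k^2}}\le\Delta,\qquad
\bar\sigma\equiv\frac{\int m\sigma\,dt}{\int m\,dt}\le\frac{\Delta}{2(|E_0|-\Delta)}, \tag{11}
$$

*where $k_0$ is the equilibrium value at the same rank.* The first inequality keeps the density near its equilibrium profile. The second keeps the equipotentials round on average, so that the star cannot turn into a needle or a string. Flux freezing has not been used, and (11) also holds with reconnection.

If the star starts at rest from the reference profile, (3) shows that $\Delta$ is at most $1.03$ times the initial $E_B$. Take a central density $2n_s$, for which $k_0\le0.445$, and the energy of a $10^{15}$ G field filling a sphere of radius 20 km. By (11), the mass compressed to twice the initial central density is never more than $3\times10^{-4}M_\odot$.

The criterion of [1] can be tested more severely in an applied uniform field ${\bf B}_a$, held by fixed distant currents. The field energy is then $\int|{\bf B}-{\bf B}_a|^2dV/8\pi$. Take the cold nonrelativistic gas, with $E_F=p_F^2/2m_n$. Replace the density limit by any $n_1$ above the central density, and let $qB_a\ge2^{-1/3}E_F(n_1)$. In this field the gas is fully polarized, with

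$$
u(n,B_a)=u_p-qnB_a,\qquad u_p=\tfrac35\,2^{2/3}nE_F,\qquad P_\perp=\tfrac23u_p-qnB_a\le-\tfrac15qnB_a .
$$

Start at rest from the spherical equilibrium of the polytrope $u_p$, with ${\bf B}={\bf B}_a$. Then $P_\perp<0$ throughout the star. Heating only raises $u$, and $|{\cal M}|\le qn$, so at later times

$$
u+\frac{|{\bf B}-{\bf B}_a|^2}{8\pi}\ge u(n,B_a)-2\pi q^2n^2\ge(1-\delta)u_p-qnB_a,
$$

where $\delta=1.1\times10^{-3}(n_1/n_s)^{1/3}$. The last term integrates to a constant. Apply (9) to the polytrope $(1-\delta)u_p$. Its equilibrium $\rho_0$ is the initial star contracted by the factor $1-\delta$, and by scaling $\Delta=\delta|E_0|=\delta\int e_0\,dm$. Here $e\propto\rho^{2/3}$, so the tangent argument gives

$$
\int(\rho^{1/3}-\rho_0^{1/3})^2dM\le\delta\int\rho_0^{2/3}dm,\qquad \bar\sigma\le\frac{\delta}{2(1-\delta)} . \tag{12}
$$

For $n_1=n_s$ and $B_a=8\times10^{18}$ G, the rms departure of the Fermi momentum is below 4%. *A star with negative transverse pressure at every point need not collapse.*

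It remains to see whether an isolated star can keep a strong field of its own. Conservation of the total helicity is not enough, since a thin tube that reaches the surface can carry twist into an unlimited volume. We shall instead bound the energy needed to raise each unit of flux.

The nonrelativistic neutron gas has $P=K(s)\rho^{5/3}$ at zero field, where $K$ grows without bound from its degenerate value as $s$ increases. We take a star with a cold center and entropy increasing outward, as in a newborn neutron star. We choose its profile to be the Lane–Emden sphere of index 2. In units with $P_c=\rho_c=1$, and with the length $L=(3P_c/4\pi G\rho_c^2)^{1/2}$ set to 1, we have $4\pi G=3$ and

$$
r_0=\xi,\qquad \rho_0=\theta^2,\qquad P_0=\theta^3,\qquad K=\theta^{-1/3},\qquad m=4\pi\xi^2|\theta'|,\qquad g_0\equiv\frac{Gm}{r_0^2}=3|\theta'| . \tag{13}
$$

We need the elementary bound $\theta\ge1-\xi^2/6$ and the tabulated values [15]

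$$
\theta(2)=0.5298,\qquad |\theta'(2)|=0.3263,\qquad \theta(3)=0.2418,\qquad \xi_*=4.353,\qquad \xi_*^2|\theta'(\xi_*)|=2.411,
$$

where $\xi_*$ is the surface.

From now on $\theta$ denotes the Lane–Emden function at the rank of an element, and $\alpha$ the same function at its label. Then $\zeta_0=\theta$ and $e=\frac32h$, with $h=\alpha^{-1/3}v^{-2/3}$. Choosing $\psi=\zeta_0/2$, Eq. (8) becomes

$$
w=\tfrac32h+\zeta+\tfrac12\alpha+\theta-4x\theta,\qquad x\theta=h^{3/8}\zeta^{1/4}\alpha^{1/8}\theta^{1/4}. \tag{14}
$$

This is four times the difference between an arithmetic and a geometric mean, so $w\ge0$. Put ${\cal A}=(\alpha+2\theta)/3$, ${\cal G}=(\alpha\theta^2)^{1/3}$ and $\lambda=1-({\cal G}/{\cal A})^{3/2}$. The inequality of the means also shows that $4x\theta$ is at most each of

$$
\tfrac32h+\zeta+\tfrac32{\cal G},\qquad \tfrac32h+(1-\lambda)\zeta+\tfrac32{\cal A},\qquad \tfrac32h+\tfrac12\alpha+2\sqrt{\zeta\theta},\qquad h+\sqrt{h\alpha}+\zeta+\theta .
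$$

These give, in the same order,

$$
w\ge\tfrac32({\cal A}-{\cal G}),\qquad w\ge\lambda\zeta,\qquad w\ge(\sqrt\zeta-\sqrt\theta)^2,\qquad w\ge\tfrac12(\sqrt h-\sqrt\alpha)^2. \tag{15a–d}
$$

Likewise $\frac32h+\zeta+\frac12\alpha\ge3x^{4/3}\theta$, and Taylor's theorem gives

$$
w\ge\theta\,(3x^{4/3}-4x+1)\ge\tfrac23\,\theta\,(1-x)_+^2 . \tag{16}
$$

In the central ball $\xi<\ell=1/3$, of volume $V_c=4\pi/81$, all elements have $\alpha>0.98$. There we place the field

$$
(B_\xi,B_\vartheta,B_\varphi)=\frac F\pi\,\frac{\sin\kappa\xi}{\xi}\left(\frac{\sin\kappa\xi}{\xi}\cos\vartheta,\ -\kappa\cos\kappa\xi\,\sin\vartheta,\ \kappa\sin\kappa\xi\,\sin\vartheta\right), \tag{17}
$$

with $\kappa=\pi/\ell$ and $F=0.004\sqrt{8\pi}$. This is a Hopf field, like that of Kamchatnov [16], compressed into a ball.

To see its structure, map the ball to the unit three-sphere by $(\cos\kappa\xi+i\sin\kappa\xi\cos\vartheta,\ \sin\kappa\xi\sin\vartheta\,e^{i\varphi})$. The Jacobian is $J=\kappa\sin^2(\kappa\xi)/\xi^2$. Then ${\bf B}=(F/\pi)J\,d{\bf x}/d\tau$, where the flow in $\tau$ is multiplication by $e^{i\tau}$. Hence all lines except the axis are closed, any two are linked once, and the total flux is $F$.

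The volume of a line per unit flux is $(\pi/F)\oint d\tau/J$. Now $1/J\ge\xi^2/\kappa$, and opposite points of a line lie at radii $\xi$ and $\ell-\xi$. This volume is therefore at least $\pi\ell^3/2F$, and each line carries a mass per unit flux of at least

$$
0.98^2\,\frac{\pi\ell^3}{2F}>\frac{0.055}F . \tag{18}
$$

The energy of (17) is

$$
\frac1{8\pi}\,\frac{4F^2}{3\ell}\left(\pi+\int_0^\pi\frac{\sin^4y}{y^2}\,dy\right)<2.52\times10^{-4},
$$

since the integral taken to infinity is $\pi/4$. We allow any further field outside the ball, and any initial velocities, provided that

$$
\Delta\le3\times10^{-4}. \tag{19}
$$

We now assume that the field is frozen in. Each line then keeps its mass and its linking numbers, although the gas may slide freely along it.

Let $m_2$ and $m_3$ be the masses enclosed by $\xi=2$ and $\xi=3$ in the reference star. At any instant, call the region $m_2<m<m_3$ the *barrier*. In it $0.241<\theta<0.53$ and $4\pi\xi^2\theta^3>0.7$. Since $m$ increases with $\xi$, we also have $g_0>0.434$ and $mg_0>7$ there.

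We first show that the barrier cannot become thin. Define its thickness as $D=\int dt/g_0$, taken between its two bounding equipotentials. By (5), $\sqrt D$ is the norm of $|\nabla\Phi|$ in $L^2$ of the barrier, with measure $dV/(4\pi Gmg_0)$. The norm of $|\nabla\Phi|-g$ in this space is at most $(2Q/7)^{1/2}$. Since $g=g_0x^2$, the squared norm of $g$ is

$$
\int\frac{x^4\,dV}{4\pi\xi^2}\ge\int\frac{\zeta\,dM}{4\pi\xi^2\theta^3}.
$$

With $\theta$ in place of $\zeta$, the last integral would be $\int_2^3d\xi=1$. The triangle inequality, (15c) and (10) therefore give

$$
\sqrt D\ge1-\sqrt{\frac R{0.7}}-\sqrt{\frac{2Q}7}\ge1-\sqrt{1.72\,\Delta},\qquad\text{so}\qquad D>0.95 . \tag{20}
$$

Matter from the central ball also pays for the volume it occupies in the barrier. The function $\lambda$ increases with $\alpha$ for $\alpha>\theta$, so we may set $\alpha=0.98$. It is convex in $\theta$, and its tangents at the ends of the interval give

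$$
\lambda\ge0.298-1.48\,(\theta-0.241),\qquad \lambda\ge0.064+0.38\,(0.53-\theta).
$$

Use the first bound below $\theta=0.35$ and the second above it. After multiplication by $\theta^3$ both are log-concave, so their minima lie at the endpoints. Evaluating them there gives $\lambda\theta^3\ge1/240$. By (15b), for such matter,

$$
x^4\,dV=\frac{\zeta\,dM}{\theta^3}\le240\,w\,dM . \tag{21}
$$

A line of (17) that reaches beyond rank $m_3$ either lies wholly above rank $m_2$ or crosses the whole barrier at least twice. Let $F_l$ and $F_c$ be the fluxes of these *lifted* and *crossing* lines. Let $R_l$ and $R_c$ be the contributions of their matter to $R$.

On lifted lines $\alpha>0.98$ and $\theta<0.53$. In this range ${\cal A}-{\cal G}$ increases with $\alpha$ and decreases with $\theta$, so (15a) gives $w>0.044$. With (18),

$$
R_l\ge2.4\times10^{-3}\,F_l/F . \tag{22}
$$

Along a crossing line, the integral of $|\nabla\Phi|\,dl/g_0$ within the barrier is at least $2D$. We integrate this over the flux, using $dF\,dl=B\,dV$, and write $|\nabla\Phi|/g_0=x^2+(|\nabla\Phi|-g)/g_0$. The Schwarz inequality, (21) and $8\pi G/g_0^2<32$ yield

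$$
2DF_c\le\sqrt{8\pi E_B}\left(\sqrt{240R_c}+\sqrt{32Q}\right)\le\sqrt{8\pi E_B}\,\sqrt{272\,(R_c+Q)} .
$$

It follows that

$$
0.97E_B+R_c+Q\ge4D\sqrt{\frac{0.97}{272}}\,\frac{F_c}{\sqrt{8\pi}}\ge9\times10^{-4}\,F_c/F . \tag{23}
$$

Physically, a wide tube across the barrier costs buoyancy work and a narrow one costs field energy. Whatever its width, the cost per unit flux is bounded below. Adding (22) and (23), and using (10) and (19), we obtain

$$
F_l+F_c\le F/3 . \tag{24}
$$

The remaining lines carry a flux $F_r\ge2F/3$ and lie wholly at ranks $m\le m_3$.

We must still exclude that these retained lines spread over a large volume $V_r$. Let $y=v/v_0(a)$ be the expansion factor of an element on them, and put $z=|1-y^{-1/3}|$. Then $h=\alpha y^{-2/3}$, and (15d) reads $w\ge\alpha z^2/2$. In terms of the initial volume $dV_0=dM/\alpha^2$,

$$
\int z^2dV_0\le2\Delta/0.98^3<0.0042\,V_c .
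$$

Moreover $\min(y,27)\le1+3z+54z^2$, because $[(1-z)^{-3}-1-3z]/z^2$ increases with $z$ and equals 54 at $z=2/3$. The Schwarz inequality then gives $\int\min(y,27)\,dV_0<1.43\,V_c$.

To bound the remainder $\delta V=\int(y-27)_+dV_0$, we make a comparison. Reduce $y$ to 27 wherever it is larger on the retained lines. Keep all ranks fixed, and reduce $4\pi r^3/3$ at each rank by the volume removed below it. The first inequality in (9) still applies, since its proof used only $dV\ge v\,dM$. So the modified $U-W^*$ is at least $E_0$, whereas the original is at most $E_0+\Delta$.

The compression takes place at pressures below $27^{-5/3}$, so it raises $U$ by at most $0.0042\,\delta V$. Since $1/r$ is a convex function of the volume, it raises $W^*$ by at least

$$
\delta V\int_{m_3}^M\frac{Gm\,dm}{4\pi r^4}=\delta V\int_{m_3}^Mx^4\,|dP_0| .
$$

Using $x^4\ge1-4(1-x)_+$, then (16) and the Schwarz inequality, we find

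$$
\int_{m_3}^Mx^4|dP_0|\ge0.241^3-4\left(\frac{3\Delta}2\int_3^{\xi_*}\frac{9\,\theta\,\theta'^2}{4\pi\xi^2}\,d\xi\right)^{1/2}>0.0118 .
$$

Here $|\theta'|<0.268$ for $\xi\ge3$, because $m\le M$. The inner integral is thus less than $0.268\times0.242^2/8\pi<6.3\times10^{-4}$. We conclude that $0.0076\,\delta V\le\Delta$, or $\delta V<0.26\,V_c$, and so

$$
V_r<1.7\,V_c . \tag{25}
$$

The last step is the classical bound of a field by its linkage [17]. Let ${\bf B}_r$ equal ${\bf B}$ on the retained lines and vanish elsewhere. It is divergence free, since it consists of whole closed lines. Any two of them are still linked once, so by Gauss's linking integral its helicity has modulus $F_r^2$. In Fourier space the inverse of the curl is bounded by $1/|{\bf k}|$, and hence

$$
F_r^2\le\frac1{2\pi^2}\iint\frac{{\bf B}_r({\bf x})\cdot{\bf B}_r({\bf x}')}{|{\bf x}-{\bf x}'|^2}\,dV\,dV'\le(2\pi^2)^{-1/3}\left(\int B_r^{3/2}dV\right)^{4/3}.
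$$

The second step is Lieb's sharp Hardy–Littlewood–Sobolev inequality [18], which bounds the double integral by $(2\pi^2)^{2/3}\|B_r\|_{3/2}^2$. (The optimal constant for the helicity itself was found recently [19], but we do not need it.) By Hölder's inequality $\|B_r\|_{3/2}\le B_{\rm rms}V_r^{2/3}$, where the mean is taken over $V_r$.

We insert (24) and (25) and restore units, with $P_c=\frac25n_cE_F(n_c)$ at the cold center. The outcome is our main result. *Let the star (13) contain the field (17), and let (19) hold. Then at every instant of every admissible motion with frozen-in field, at least two thirds of the flux of (17) lies beneath the equipotential that encloses the mass $m_3$, and on these lines*

$$
\boxed{\,B_{\rm rms}\ge\frac{(2\pi^2)^{1/6}\,(2F/3)}{(1.7\,V_c)^{2/3}}>0.0106\,\sqrt{8\pi P_c}>4\times10^{15}\left(\frac{n_c}{n_s}\right)^{5/6}{\rm G}.\,} \tag{26}
$$

Condition (19) leaves room for an external dipole. Take $A_\varphi=\frac12B_p(\xi-\ell^3/\xi^2)\sin\vartheta$ for $\ell<\xi<\xi_*$, continued outside the star as a vacuum dipole. Its energy is $B_p^2(\xi_*^3-\ell^3)/4$, which is below $0.47\times10^{-4}$ for $B_p=3\times10^{-4}\sqrt{8\pi P_c}$. The field does not raise $u$ for this gas, so the star released from rest satisfies (19).

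This star has $P_\perp<0$ in its outer layers, which is where Ref. [1] expects the implosion to begin. Indeed, $P_\perp\le u$ for the nonrelativistic gas, because $P$ is two thirds of the kinetic energy density. The fully polarized trial state gives $u\le\frac32\,2^{2/3}P_0-qnB$, and this is negative near the surface, where $P_0/n\to0$.

For $n_c=3n_s$ the star has mass $1.15\,M_\odot$ and radius 20 km. Its initial polar field is $2.9\times10^{14}$ G, within the range quoted in [1] for SGR 1900+14. The linked field fills a core of radius 1.5 km, holds nearly $10^{48}$ erg, and starts at about $4\times10^{16}$ G. By (26), the rms field on the retained lines never falls below $10^{16}$ G.

These numbers belong to the model. We have left out nuclear forces, and also general relativity with its own collapse above the maximum mass. Cooling and magnetic diffusion, which are slow compared with the proposed implosion, are outside the hypotheses of (26). The proof of (26) uses closed field lines. It does not show that the motion tends to a static state or that the external dipole moment is preserved, and we do not address the existence of solutions for all time. The constant in (26) is not optimal: it is about a hundred times smaller than the value $B^2/8\pi\sim P_c$ at which numerical equilibrium sequences end [4].

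In conclusion, the curve $P_\perp=0$ sets no limit to the field of a star made of neutron gas. Equations (11) and (12) exclude a bulk collapse on both sides of it. The largest interior field that such a star can retain, as a function of its density, is at least that of Eq. (26), which at nuclear densities is in the magnetar range.

---

[1] A. Pérez Martínez, H. Pérez Rojas and H. J. Mosquera Cuesta, *Magnetic Collapse of a Neutron Gas: No Magnetar Formation*, arXiv preprint (November 2000).

[2] R. D. Blandford and L. Hernquist, J. Phys. C **15**, 6233 (1982); A. Y. Potekhin and D. G. Yakovlev, arXiv:1109.3783.

[3] D. Chatterjee, T. Elghozi, J. Novak and M. Oertel, arXiv:1410.6332.

[4] S. Chandrasekhar and E. Fermi, Astrophys. J. **118**, 116 (1953); M. Bocquet, S. Bonazzola, E. Gourgoulhon and J. Novak, Astron. Astrophys. **301**, 757 (1995).

[5] E. J. Ferrer and A. Hackebill, arXiv:1903.08224.

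[6] J. Braithwaite and H. C. Spruit, Nature **431**, 819 (2004); M. Li, V. Paschalidis, A. Tsokaros, M. Mutz and K. Uryu, arXiv:2609.28651.

[7] T. Akgün, A. Reisenegger, A. Mastrano and P. Marchant, arXiv:1302.0273; P. B. Rau and I. Wasserman, arXiv:2104.08563.

[8] B. M. Johnson, arXiv:2606.00493.

[9] A. Gruzinov, arXiv:0801.4032.

[10] E. N. Parker, Astrophys. J. **121**, 491 (1955).

[11] A. Reisenegger, arXiv:0809.0361.

[12] G. Talenti, Ann. Scuola Norm. Sup. Pisa **3**, 697 (1976).

[13] G. Rein, arXiv:math-ph/0210045; T. Luo and J. Smoller, arXiv:0710.3150; Z. Lin, Y. Wang and H. Zhu, arXiv:2305.07088; E. Carlen, M. Lewin, E. H. Lieb and R. Seiringer, arXiv:2410.20113.

[14] Z. Lin, Y. Wang and H. Zhu, arXiv:2609.14250.

[15] G. P. Horedt, Astrophys. Space Sci. **126**, 357 (1986).

[16] A. M. Kamchatnov, Sov. Phys. JETP **55**, 69 (1982).

[17] H. K. Moffatt, J. Fluid Mech. **35**, 117 (1969); M. H. Freedman and Z.-X. He, Ann. Math. **134**, 189 (1991); V. I. Arnold and B. A. Khesin, *Topological Methods in Hydrodynamics* (Springer, 1998).

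[18] E. H. Lieb, Ann. Math. **118**, 349 (1983).

[19] G. Wang and M. Zhang, arXiv:2607.23827.
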